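# The global quantum duality principle in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flat Hopf algebras over a discrete valuation ring on which Drinfeld's two functors are mutually inverse. There is no restriction on characteristic, rank, generation, separatedness or completeness. In positive and mixed characteristic this gives a quantum duality principle, governed by a divisibility condition on p-th powers. In characteristic zero we show that the published global duality theorem is false as stated, and we find the missing hypotheses. Its equivalence of categories holds with the original definitions exactly when the residue characteristic is 2.

## 1. Introduction

Let $R$ be a discrete valuation ring with valuation $v$, uniformizer $\varpi$, residue field $k$, fraction field $K$ and completion $\hat R$. Fix any nonzero $\hbar\in\varpi R$. Hopf algebras over $R$ are assumed flat. Write $\bar H=H/\varpi H$, $H_K=K\otimes H$, $J=J_H=\ker\epsilon$ and $Q(H)=\bar J/\bar J^2$.

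Let $\Delta^n:H\to H^{\otimes n}$ be the iterated coproduct. Put $\delta_0=\epsilon$ and $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n$. Drinfeld's constructions are
$$H^\vee=R+\sum_{n\ge1}\hbar^{-n}J^n,\qquad H'=\{a\in H:\ \delta_n(a)\in\hbar^nH^{\otimes n}\text{ for all }n\}.$$
Following [G2, §4.10], call $H$ **closed** if $(H^\vee)'=H$, and **open** if $(H')^\vee=H$. The two constructions are inverse equivalences between closed and open Hopf algebras (Lemma 1). A quantum duality principle identifies these two classes and compares their special fibres.

### Previous results

Drinfeld [Dr, §7] stated the principle for complete quantum groups over $k[[\hbar]]$ with $\operatorname{char}k=0$, and Gavarini proved it in [G1]. Nothing below affects that theorem.

The strongest global statement I know is Gavarini's [G2, Theorem 2.2]; see also [G3]. There $R$ is a domain and $k=R/\hbar R$ is a field. Two classes are defined:

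- A *QrUEA* is a Hopf algebra whose special fibre is an enveloping algebra, restricted if $\operatorname{char}k>0$.
- A *QFA* is a Hopf algebra whose special fibre is the function algebra of a connected group scheme, of height one if $\operatorname{char}k>0$, and which satisfies $\bigcap(J+\hbar R)^n=\bigcap\hbar^nH$.

For $\operatorname{char}k=0$, part (b) of that theorem asserts
$$\text{closed}\iff\text{QFA},\qquad \text{open}\iff\text{QrUEA}.\tag{G}$$
Parts (c) and (d), also in characteristic zero, describe the special fibres and assert compatibility with Hopf pairings. In positive characteristic, [G2] asserts only the implications "$\Rightarrow$" in (G). Over $\mathbb C[\hbar]$, Tsymbaliuk and Weekes [FT, Appendix A] describe $H'$ under additional PBW assumptions. I know of no earlier classification in positive residue characteristic, and no earlier counterexample to (G) in characteristic zero.

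### New results

There are three cases.

- **Case 0:** $\operatorname{char}k=0$.
- **Case I:** $\operatorname{char}k=p>0$ and $p\in\hbar^{p-1}R$. Put $\lambda=\hbar^{p-1}$. This includes every $R$ of characteristic $p$.
- **Case II:** $\operatorname{char}k=p>0$ and $p\notin\hbar^{p-1}R$. Put $\lambda=p$.

**Definition.** A flat augmented algebra with augmentation ideal $J$ is **powerful** if
$$[J,J]\subset\hbar J\quad\text{and}\quad x^p\in\lambda J\ \text{ for all }x\in J.$$
A Hopf algebra $H$ is **copowerful** if $(\Delta-\Delta^{\rm op})H\subset\hbar H^{\otimes2}$ and the image of $\delta_p(H)$ in $\operatorname{Sym}_R^pH$ lies in $\lambda\operatorname{Sym}_R^pH$. In Case 0, omit the two conditions involving $p$.

We say that $H$ satisfies the **slope condition** if, for every $R$-linear $f:H\to\hat R$ with $f(1)=0$, all eigenvalues of the locally finite operator $T_f=(\mathrm{id}\otimes f)\Delta$ have valuation at least $v(\hbar)$. Eigenvalues are taken in an algebraic closure of $\hat K=\operatorname{Frac}\hat R$.

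In Case II, if $H$ is powerful, $\gamma(x)=x^p/p$ induces a $p$-semilinear endomorphism of $Q(H)$ (Lemma 9). In all cases, let $Z(H)\subset Q(H)$ be the kernel of the cobracket $Q(H)\to Q(H)^{\otimes2}$ induced by $\Delta-\Delta^{\rm op}$.

**Theorem A.** *The closed and open Hopf algebras are as follows.*

| Case | $H$ is closed if and only if | $H$ is open if and only if |
|---|---|---|
| I | $H$ is powerful | $H$ is copowerful |
| II | $H$ is powerful and $\bigcap_r k\cdot\gamma^rQ(H)=0$ | $H$ is copowerful and satisfies the slope condition |
| 0 | $H$ is powerful and $\operatorname{Spec}\bar H$ is connected | $H$ is copowerful, satisfies the slope condition, and $Z(H')\to\bar H$, $x\mapsto x/\hbar$, is injective |

*In the last entry, the first two conditions imply that $H'$ is a Hopf algebra. The last two conditions are automatic if $H$ is copowerful and $H_K$ is a connected coalgebra.*

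**Theorem B.** *Let $F$ be closed and $U=F^\vee$; equivalently, let $U$ be open and $F=U'$. Put $\mathfrak l=Q(F)$ in Cases 0 and I, and $\mathfrak l=Q(F)/k\cdot\gamma Q(F)$ in Case II. The bracket $\hbar^{-1}[x,y]$ and the cobracket descend to $\mathfrak l$. In Case I, so does the $p$-map $\hbar^{1-p}x^p$. The map $x\mapsto x/\hbar$ induces isomorphisms of co-Poisson Hopf algebras*
$$\mathbf u(\mathfrak l)\cong\bar U\quad\text{(Case I)},\qquad \mathbf U(\mathfrak l)\cong\bar U\quad\text{(Cases 0 and II)},$$
*where $\mathbf u$ and $\mathbf U$ denote the restricted and ordinary enveloping algebras.*

Given a nondegenerate Hopf pairing $F_K\times U_K\to K$, let $X^\bullet$ be the set of elements that pair with $X$ into $R$. Call $F$ and $U$ *dual* if $F=U^\bullet$ and $U=F^\bullet$.

**Theorem C.** *Suppose $\operatorname{char}k>0$. If a closed $F$ and an open $U$ are dual, then $F^\vee$ and $U'$ are dual. This fails when $\operatorname{char}k=0$.*

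In §9 we extend the classification to every base domain allowed in [G2] and deduce the following.

**Corollary D.** *Let $R$ be a domain, with $\hbar\neq0$ and $k=R/\hbar R$ a field. Statement (G) holds for all flat Hopf algebras over $R$ if and only if $\operatorname{char}k=2$.*

For $\hbar=\varpi$, the closed entry and Theorem B in Case 0 are due to Gavarini [G2, 4.3 and 4.7]. The new results are Cases I and II, the open entry in Case 0, Theorem C, Corollary D and the counterexamples in §8. The proofs do not rely on [G2].

Dividing $p$-th powers by $\hbar^{p-1}$ is the idea behind the restricted Poisson algebras of Bezrukavnikov and Kaledin [BK]; see also [BYZ]. The word "powerful" is borrowed from the Lubotzky–Mann theory of $p$-groups.

## 2. Standard facts

**(S1)** Let $(y_i)$ be a basis of a Lie algebra $\mathfrak l$. The primitive elements of $\mathbf U(\mathfrak l)$ have basis $(y_i)$ in characteristic zero, and $(y_i^{p^j})_{j\ge0}$ in characteristic $p$. For restricted $\mathfrak l$, the primitive space of $\mathbf u(\mathfrak l)$ is $\mathfrak l$. A Hopf map out of any of these algebras is injective if it is injective on primitives [Mo, Ch. 5].

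**(S2)** A commutative Hopf algebra over a field is the directed union of its finitely generated Hopf subalgebras $B$. A geometrically reduced $B$ is smooth, and in characteristic zero every $B$ is smooth. If $B$ has *height one*, meaning $x^p=0$ on its augmentation ideal, then $B\cong k[x_1,\dots,x_d]/(x_i^p)$ as an augmented algebra and $B^*=\mathbf u(Q(B)^*)$ [Wa; DG, II §7].

**(S3)** Jacobson's identity in the free ring reads
$$\Big(\sum z_a\Big)^p=\sum z_a^p+\Lambda(z)+pW(z).$$
Here $\Lambda$ is an integral combination of right-normed Lie brackets of length $p$, and $W$ is integral and homogeneous of degree $p$. If $\mathfrak n$ is a Lie subalgebra of a restricted Lie algebra, the restricted subalgebra $\mathfrak n_p$ it generates is spanned by the $\xi^{p^j}$ with $\xi\in\mathfrak n$. Moreover $[\mathfrak n_p,\mathfrak n_p]\subset\mathfrak n$ [SF, Ch. 2].

**(S4)** If an ideal $\mathfrak m$ of a commutative ring $B$ is locally generated by a regular sequence along its zero locus, then $\operatorname{Sym}^n_B\mathfrak m=\mathfrak m^n$ [Mi].

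**(S5)** (Chevalley.) Let $G$ be a connected linear algebraic group over an algebraically closed field of characteristic zero, with Lie algebra $\mathfrak g$. If a Lie subalgebra of $\mathfrak g$ lies in the Lie algebra of no proper closed subgroup, it contains $[\mathfrak g,\mathfrak g]=\operatorname{Lie}[G,G]$ [Bo, §7].

We also use two elementary observations.

**(E1)** If $M\subset M_1$ are torsion-free $R$-modules with the same $K$-span, then $M=M_1$ if and only if $\bar M\to\bar M_1$ is injective.

**(E2)** Jointly injective families of linear maps over a field remain jointly injective under tensor products and field extensions.

## 3. General criteria

For $x\in J_H$, the element $x/\hbar$ is primitive modulo $\hbar(H^\vee)^{\otimes2}$. Thus $H^\vee$ is a Hopf algebra, it is cocommutative modulo $\hbar$, and its special fibre is generated by primitives. Since $\delta_n(H)\subset J^{\otimes n}$, we have $H\subset(H^\vee)'$.

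For $S\subset[n]=\{1,\dots,n\}$, let $\delta_S(a)$ be $\delta_{|S|}(a)$ placed in the positions $S$, with $1$ elsewhere. Then $\Delta^na=\sum_S\delta_S(a)$. Projecting to $J^{\otimes n}$ gives the formula of Kassel and Turaev [KT]:
$$\delta_n(a_1\cdots a_m)=\sum_{S_1\cup\dots\cup S_m=[n]}\delta_{S_1}(a_1)\cdots\delta_{S_m}(a_m).\tag{1}$$
So $H'$ is a subalgebra. Also $J_{H'}\subset\hbar H$, whence $(H')^\vee\subset H$.

Call $H$ **tempered** if $KH'=H_K$. Every open algebra and every $F^\vee$ is tempered.

**Lemma 1.** *If $H$ is tempered, then $H'$ is a closed Hopf algebra, and its formation commutes with extensions $R\to R_1$ of discrete valuation rings. Every $H^\vee$ is open. The properties tempered, closed, open, powerful and copowerful hold over $R$ if and only if they hold over $R_1$.*

*Proof.* By the definition of $H'$, the maps $\phi_n=\hbar^{-n}\delta_n:H'\to H^{\otimes n}$ are jointly injective modulo $\varpi$.

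Let $a\in H'$, and take the least $m\ge0$ with $z=\varpi^m\Delta a\in H'\otimes H'$. We have $(\phi_r\otimes\phi_s)z=\varpi^m\phi_{r+s}(a)$. If $m>0$, then (E2) makes $z$ divisible by $\varpi$, a contradiction. So $H'$ is a subcoalgebra. The antipode preserves $H'$, since it commutes with $\delta_n$ up to reversing the factors.

Both constructions preserve inclusions. Hence $H'\subset((H')^\vee)'\subset H'$ and $H^\vee\subset((H^\vee)')^\vee\subset H^\vee$.

Put $H_1=H\otimes R_1$. The $\phi_n$ remain jointly injective on the special fibre of $H'\otimes R_1$, so (E1) gives $H'\otimes R_1=H_1'$. For arbitrary $H$, faithful flatness gives $H'=H\cap H_1'$, so temperedness also descends. The construction $\vee$ clearly commutes with extension. This proves the assertions about closed and open algebras. Powerfulness ascends by (S3), and the remaining assertions follow from faithful flatness. ∎

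We may therefore enlarge $R$ so that $k$ is algebraically closed, or so that $R$ contains a $(p-1)$-st root of $p$.

Let $U^*=\operatorname{Hom}_R(U,\hat R)$. It is an $\hat R$-algebra under convolution, with augmentation ideal $J^*=\{f:f(1)=0\}$. Lifts of a basis of $\bar U$ form a basis of every $U/\varpi^mU$. Values in $\hat R$ can therefore be prescribed freely on these lifts, and $U^*\to\bar U^*$ is onto. Consequently
$$z\in U_K^{\otimes n}\text{ lies in }U^{\otimes n}\iff(f_1\otimes\dots\otimes f_n)(z)\in\hat R\ \text{ for all }f_i\in U^*.\tag{2}$$
For $f_i\in J^*$ we have $f_1\cdots f_n=(f_1\otimes\dots\otimes f_n)\delta_n$.

**Lemma 2.** *$U$ is copowerful if and only if $U^*$ is powerful.*

*Proof.* The commutator conditions are equivalent by (2).

A nonzero form of degree $p$ over $k$ has a nonzero value. Indeed, if some $x_i^p$ occurs, evaluate at the $i$-th basis vector; otherwise every partial degree is less than $p\le|k|$. Therefore an element of the flat module $\operatorname{Sym}^pU$ is divisible by $\lambda$ exactly when its values at all $f\in U^*$ are. The value of $\delta_p(u)$ at $f$ is $(f-f(1)\epsilon)^p(u)$. ∎

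**Lemma 3.** *A copowerful $U$ is tempered if and only if it satisfies the slope condition. In Case I it always does.*

*Proof.* The coalgebra $U_K$ is the union of its finite-dimensional subcoalgebras $C$. Put
$$\mathfrak a=\{T_f/\hbar:f\in J^*\}\subset\operatorname{End}(C\otimes\hat K).$$
Since $C$ has a basis in $U$, this $\hat R$-module is bounded, hence finitely generated. It is closed under commutators, by Lemma 2 and the identity $T_fT_g=T_{fg}$.

If $U$ is tempered, then $C$ has a basis in $U'$. So the powers of $T_f/\hbar$ are bounded, and its eigenvalues are integral.

Conversely, assume the slope condition. The algebra generated by $\mathfrak a$ is spanned by ordered monomials in finitely many generators of $\mathfrak a$. Each generator is integral over $\hat R$, so this algebra is bounded. For $u\in C$, the values $\hbar^{-n}(f_1\cdots f_n)(u)$ are thus bounded uniformly in $n$ and in $f_i\in J^*$. By (2), $u\in KU'$.

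In Case I the bounded set $\mathfrak a$ is closed under $p$-th powers, by Lemma 2. This forces all its eigenvalues to be integral. ∎

If $U_K$ is pointed, the eigenvalues of $T_f$ are its values $f(g)$ on grouplike elements. The slope condition then says that $g-1\in\hbar U$ for every grouplike $g$.

For a Hopf algebra $A$ over $k$, identify $Q(A)^*$ with the Lie algebra of point derivations in $A^*$. Call a subspace $\mathfrak n\subset Q(A)^*$ **separating** if the unital subalgebra it generates has zero annihilator in $A$.

Now let $F\subset U$ be Hopf algebras with $F_K=U_K$ and $J_F\subset\hbar U$. Define
$$\iota_U:Q(F)\to\bar U,\quad x\mapsto x/\hbar,\qquad N=\ker\iota_U,\qquad\mathfrak n=N^\perp\subset Q(F)^*.\tag{3}$$
We write $\iota$ for $\iota_{F^\vee}$.

**Lemma 4.** *We have $F=U'$ if and only if $\mathfrak n$ is separating. If $U$ is copowerful, then $\mathfrak n$ is a Lie subalgebra, and in Case I it is a restricted subalgebra.*

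*Proof.* We have $F\subset U'$. By (E1), equality holds exactly when the reductions of the $\phi_n$ are jointly injective on $\bar F$. For $n\geq1$ the reduction of $\phi_n$ is the composite
$$\bar F\xrightarrow{\delta_n}\bar J_F^{\otimes n}\to Q(F)^{\otimes n}\xrightarrow{\iota_U^{\otimes n}}\bar U^{\otimes n}.$$
Its kernel is the annihilator of all products of $n$ elements of $\mathfrak n$. This proves the first claim.

The space $\mathfrak n$ consists of the reductions of the functionals $(f/\hbar)|_F$ with $f\in J^*$. The second claim now follows from Lemma 2. ∎

**Lemma 5.** *Let $A$ be a commutative Hopf algebra over $k$. Assume that $A$ has height one, or that $\operatorname{char}k=0$. Then $Q(A)$ is the union of the subspaces $Q(B)$, with $B$ as in (S2).*

*(a) In height one, a Lie subalgebra $\mathfrak n\subset Q(A)^*$ is separating if and only if $\mathfrak n_p$ has zero annihilator in $Q(A)$.*

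*(b) In characteristic zero, $Q(A)^*$ is separating if and only if $\operatorname{Spec}A$ is connected.*

*Proof.* By the restricted PBW theorem, a restricted subalgebra of $\mathfrak b$ that generates $\mathbf u(\mathfrak b)$ equals $\mathfrak b$. Apply this in height one. For $B\subset B_1$, the map $B_1^*\to B^*$ is onto, so $Q(B_1)^*\to Q(B)^*$ is onto. This gives the first assertion. Further, $\mathfrak n$ is separating exactly when its image generates each $B^*$, that is, when $\mathfrak n_p$ maps onto each $Q(B)^*$. This proves (a).

In characteristic zero, surjections of algebraic groups are surjective on Lie algebras, which again gives the first assertion. The Lie algebra $Q(B)^*$ generates the algebra of distributions at the identity. The annihilator of that algebra is the ideal of the identity component. This proves (b). ∎

## 4. The divisibility conditions are necessary

**Proposition 6.** *Every $U'$ is powerful, and every $F^\vee$ is copowerful.*

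*Proof.* For $a,b\in U'$, the terms of (1) with disjoint index sets cancel in $\delta_n([a,b])$. Each remaining term is divisible by $\hbar^{n+1}$. So $[a,b]\in\hbar J_{U'}$, as in [KT]. We already know that $F^\vee$ is cocommutative modulo $\hbar$.

For the $p$-th powers, consider any $R$-algebra $B$ and elements $x_S\in\hbar^{|S|}B$, indexed by $\emptyset\ne S\subset[n]$. Suppose that $x_S$ and $x_T$ commute whenever $S\cap T=\emptyset$. We claim that
$$\sum_{S_1\cup\dots\cup S_p=[n]}x_{S_1}\cdots x_{S_p}\in\lambda\hbar^nB.\tag{4}$$
In Jacobson's identity, keep the multihomogeneous components whose index sets have union $[n]$. There are three kinds of terms.

- The pure power $x_{[n]}^p$ is divisible by $\hbar^{np}$, and $np\ge n+p-1$.
- A bracket $[x_{S_1},[x_{S_2},\dots,x_{S_p}]]$ vanishes unless each $S_i$ with $i<p$ meets $S_{i+1}\cup\dots\cup S_p$. In that event $\sum|S_i|\ge n+p-1$.
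- The terms of $pW$ are divisible by $p\hbar^n$.

Since $\lambda$ divides both $p$ and $\hbar^{p-1}$, this proves (4).

For $a\in J_{U'}$, take $x_S=\delta_S(a)$. Equations (1) and (4) give $a^p/\lambda\in U'$.

For $f\in(F^\vee)^*$ with $f(1)=0$, take $B=(F^{\otimes n})^*$. Let $\mu_n:F^{\otimes n}\to F$ be multiplication, and put
$$x_S(a_1\otimes\dots\otimes a_n)=f\Big(\prod_{i\in S}(a_i-\epsilon(a_i))\Big)\prod_{i\notin S}\epsilon(a_i),$$
with the first product in increasing order. These elements satisfy the hypotheses of (4), and $\sum x_S=f\circ\mu_n$. Since $\mu_n$ is a coalgebra map, $f^p\circ\mu_n=(\sum x_S)^p$. Only terms with union $[n]$ contribute on $J_F^{\otimes n}$. Hence $f^p(J_F^n)\subset\lambda\hbar^n\hat R$ for all $n\ge1$, so $f^p(F^\vee)\subset\lambda\hat R$. Apply Lemma 2. ∎

## 5. Cases 0 and I

**Proposition 7.** *Let $F$ be a Hopf algebra with $[J,J]\subset\hbar J$. Then $\iota:Q(F)\to\overline{F^\vee}$ is injective under either of these assumptions:*

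*(a) $\bar F$ is geometrically reduced, with $k$ of any characteristic;*

*(b) we are in Case I and $F$ is powerful.*

*Proof.* Put $I=J+\hbar R$ and $I^0=F$. For $n\ge1$, put $M=\varpi J^n+\hbar I^{n-1}$. We first prove
$$J^n\cap\varpi F\subset M.\tag{5}$$

(a) The assignment $(\bar x_1,\dots,\bar x_n)\mapsto x_1\cdots x_n\in(J^n+M)/M$ is well defined, symmetric and $\bar F$-multilinear on $\bar J$. By (S2), (S4) and passage to the directed union, $\operatorname{Sym}^n_{\bar F}\bar J=\bar J^n$. So the class of $y\in J^n$ modulo $M$ depends only on $\bar y$. This gives (5).

(b) Write $y\in J^n\cap\varpi F$ as a sum of products of $n$ elements of $J$. The reductions of these elements lie in some $B=k[\bar x_1,\dots,\bar x_d]/(\bar x_i^p)$, with $x_i\in J$. Modulo $\varpi J^n$, the element $y$ is therefore a combination of words in the $x_i$ of lengths $m\ge n$.

Interchanging adjacent letters changes a word by an element of $\hbar J^{m-1}\subset M$. A word containing $x_i^p$ lies in $\hbar^{p-1}J^{m-p+1}\subset M$. Thus $y\equiv\sum c_\alpha x^\alpha \pmod M$, with $|\alpha|\ge n$ and all $\alpha_i<p$. Reduction modulo $\varpi$ shows that every $c_\alpha$ lies in $\varpi R$. This gives (5).

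Since $I^n=J^n+\hbar I^{n-1}$, (5) implies $I^n\cap\varpi F\subset\varpi I^n+\hbar I^{n-1}$. By induction on $v(c)$, we obtain
$$I^n\cap cF\subset cI^n+\hbar I^{n-1}\quad\text{for every divisor }c\text{ of }\hbar.\tag{6}$$
In particular $I^n\cap\hbar F=\hbar I^{n-1}$.

Suppose now that $x\in J$ and $x/\hbar\in\varpi F^\vee$. Put $c=\hbar/\varpi$. Since $F^\vee=\bigcup_{n\geq 1}\hbar^{-n}I^n$, we have $\hbar^{n-2}cx\in I^n$ for some $n\ge2$. Cancelling $\hbar$ repeatedly gives $cx\in I^2$. By (6), $x\in I^2+\varpi I$. So $x$ is zero in $Q(F)$. ∎

We now prove Theorems A and B in Cases 0 and I.

**Closed objects.** Powerfulness is necessary by Proposition 6. If $F$ is powerful, Proposition 7 shows that $\mathfrak n=Q(F)^*$ in (3), for $U=F^\vee$. By Lemmas 4 and 5, $F$ is always closed in Case I. In Case 0 it is closed exactly when $\operatorname{Spec}\bar F$ is connected.

**Special fibres.** The map $\iota$ takes $\hbar^{-1}[x,y]$ to $[\iota x,\iota y]$. In Case I it takes $\hbar^{1-p}x^p$ to $(\iota x)^p$. The identity
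$$\hbar^{-1}(\Delta-\Delta^{\rm op})(x/\hbar)=\hbar^{-2}(\delta_2-\delta_2^{\rm op})(x)\tag{7}$$
shows that it takes the cobracket to the co-Poisson cobracket. Its image consists of primitives and generates $\overline{F^\vee}$. Since $\iota$ is injective, (S1) gives Theorem B.

**Open objects.** An open algebra is copowerful and satisfies the slope condition, by Proposition 6 and Lemma 3. This holds in all three cases.

Conversely, let $U$ be copowerful and tempered; temperedness is automatic in Case I. Put $F=U'$ and $V=F^\vee\subset U$, and use the notation (3). The algebra $F$ is closed, so Theorem B describes $\bar V$. By (E1) and (S1),
$$U=V\iff\bar V\to\bar U\text{ is injective}\iff N=0.$$
By Lemma 4, $\mathfrak n$ is a separating Lie subalgebra.

In Case I we have $\mathfrak n=\mathfrak n_p$, and Lemma 5(a) gives $N=0$. So $U$ is open.

In Case 0 we may assume $k$ algebraically closed. Let $B\subset\bar F$ be a finitely generated Hopf subalgebra. The image of $\mathfrak n$ in $\mathfrak b=Q(B)^*$ lies in the Lie algebra of no proper closed subgroup. Otherwise the ideal of that subgroup would be killed by all products of elements of $\mathfrak n$. By (S5), the image contains $[\mathfrak b,\mathfrak b]$. Hence $N\subset Z(F)$. So $N=0$ exactly when $\iota_U$ is injective on $Z(F)$.

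Finally, suppose that $U$ is copowerful and $U_K$ is a connected coalgebra. Then every element is killed by $\delta_n$ for large $n$, so $U$ is tempered. This vanishing property survives scalar extension and passes to $\bar F$, which therefore has no nontrivial grouplike elements. The abelianization of each $\operatorname{Spec}B$ is thus a vector group. So every $x\in Z(F)$ is the class of a primitive element $a\in\bar F$. If $x\in N$, all products of elements of $\mathfrak n$ kill $a$. Hence $a=0$, and $N=0$. ∎

## 6. Case II

By Lemma 1 we may assume that $k$ is perfect and that $p=\pi^{p-1}$ with $\pi\in R$. The assertions about $\gamma$ and about special fibres descend along field extensions. We have $0<v(\pi)<v(\hbar)$ and $\hbar^{p-1}\in p\varpi R$.

### A computation with divided powers

Let $D=k[t_1,\dots,t_s]/(t_i^2)$. For $w$ in the augmentation ideal of $R[t_1,\dots,t_s]/(t_i^2)$, the power $w^p$ is divisible by $p$. By the binomial theorem, the reduction of $w^p/p$ depends only on $\bar w$. Denote it by $\gamma_D(\bar w)$.

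If $c_i$ is the coefficient of $t_i$ in $\bar w$, then
$$\text{the coefficient of }t_1\cdots t_s\text{ in }\gamma_D^r(\bar w)\text{ is }\begin{cases}0&\text{if }s<p^r,\\ u_r\,c_1\cdots c_s&\text{if }s=p^r.\end{cases}\tag{8}$$
Here $u_r=(p^r)!/p^{(p^r-1)/(p-1)}$ is prime to $p$, and $u_1\equiv-1 \pmod p$.

**Lemma 8.** *Let $A$ be a powerful algebra over $R$ or $\hat R$, with augmentation $\epsilon$ and augmentation ideal $J$. Let $\xi:A\to k$ be a point derivation, and put $\theta=\bigotimes_i(\epsilon+t_i\xi):A^{\otimes s}\to D$. Let $z$ lie in the augmentation ideal of $A^{\otimes s}$, and let $z_i\in J$ be its component in $1\otimes\dots\otimes J\otimes\dots\otimes1$, with $J$ in position $i$. Then $z^p\in pA^{\otimes s}$ and*
$$\theta(z^p/p)=\gamma_D(\theta z)+\sum_i\xi(\gamma z_i)\,t_i.$$

*Proof.* Write $z=\sum w_a$. Here each $w_a$ is either one of the $s$ components above, or a pure tensor with at least two factors in $J$ and all other factors equal to $1$. Apply (S3).

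The $p$-th powers of the $s$ components give the last sum in the formula. The other pure powers are divisible by $p^2$. Since $A^{\otimes s}$ is commutative modulo $\hbar$, the term $\Lambda$ is divisible by $\hbar^{p-1}$, hence by $p\varpi$.

The remaining contribution is $W(\theta w_a)$. Each $\theta w_a$ is a multiple of a nonconstant monomial. Applying (S3) to monomial lifts of these elements gives $W(\theta w_a)=\gamma_D(\theta z)$. ∎

**Lemma 9.** *Let $F$ be a powerful Hopf algebra and $Q=Q(F)$. Then $\gamma$ induces an additive $p$-semilinear map $Q\to Q$, and*
$$\xi^p(\gamma x)=-\xi(x)^p\qquad(\xi\in Q^*,\ x\in Q).\tag{9}$$
*Moreover $\ker\iota=\gamma Q$.*

*Proof.* With $\pi$ in place of $\hbar$ we are in Case I, and $F$ is still powerful. Put $E=R+\sum_{n\geq1}\pi^{-n}J^n$. By §5, $\bar E=\mathbf u(Q)$, with $p$-map $\gamma$. The bracket $\pi^{-1}[x,y]$ vanishes on $Q$ because $v(\pi)<v(\hbar)$. This proves the first assertion.

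Apply Lemma 8 with $A=F$, $s=p$ and $z=\Delta^px$, for $x\in J$. Comparing coefficients of $t_1\cdots t_p$ and using (8) gives (9).

By (9), $\gamma$ is injective on $Q$. The Frobenius of $\bar E$ is therefore injective on primitives, and so it is injective by (S1). Thus $\bar E$ is reduced, hence geometrically reduced.

Put $\hbar_1=\hbar/\pi$. The generators of $E$ commute modulo $\hbar_1$, and the algebra generated by $\hbar_1^{-1}J_E$ is $F^\vee$. Apply Proposition 7(a) to $E$ with parameter $\hbar_1$. It shows that $Q(E)=Q/\gamma Q$ embeds in $\overline{F^\vee}$. ∎

Define an additive map $\sigma:Q^*\to Q^*$ by $(\sigma\eta)(x)=-\eta(\gamma x)^{1/p}$. By (9) and the definition,
$$\sigma(\xi^p)=\xi,\qquad\ker\sigma^r=(\gamma^rQ)^\perp.\tag{10}$$

### Closed objects

By Proposition 6 we may assume that $F$ is powerful. For $U=F^\vee$, Lemma 9 gives $\mathfrak n=\ker\sigma$. We claim that $\mathfrak n_p=\bigcup_r\ker\sigma^r$.

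The inclusion "$\subset$" follows from (S3) and (10). Conversely, if $\sigma^r\eta=0$, then $\sigma\eta\in\mathfrak n_p$ by induction on $r$, while $\eta-(\sigma\eta)^p\in\ker\sigma$. So $\eta\in\mathfrak n_p$.

The annihilator of $\mathfrak n_p$ is therefore $\bigcap_r\gamma^rQ$. Lemmas 4 and 5(a) give the criterion in Theorem A.

### Open objects and special fibres

Necessity was proved in §5. Let $U$ be copowerful and tempered. Put $F=U'$, $V=F^\vee$ and $Q=Q(F)$, and use the notation (3). Then $\gamma Q\subset N$, so $\mathfrak n\subset\ker\sigma$. By Lemmas 4 and 5, $\mathfrak n_p$ has zero annihilator.

*Step 1: $N=\gamma Q$.* Take $x\in N$ and $\eta\in\ker\sigma$. We must show that $\eta(x)=0$.

Choose a finitely generated Hopf subalgebra $B\subset\bar F$ with $x\in Q(B)$. Some $\eta_1\in\mathfrak n_p$ agrees with $\eta$ on the finite-dimensional space $Q(B)+\gamma Q(B)$. By (S3), the $p$-map on $\mathfrak n_p$ is additive modulo $\mathfrak n$. Since $k$ is perfect, we can write $\eta_1=\xi+\zeta^p$ with $\xi\in\mathfrak n$ and $\zeta\in\mathfrak n_p$.

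By (10), $\zeta=\sigma\eta_1$, and this vanishes on $Q(B)$. So $\zeta|_B=0$, and therefore $\zeta^p|_B=0$. It follows that $\eta(x)=\xi(x)=0$.

Consequently the Lie algebra $\mathfrak l=Q/\gamma Q=\iota(Q)\subset\bar V$ embeds in $\bar U$.

*Step 2: a formula for powers.* Let $y\in\hbar^{-1}J_F$ and $f\in J^*\subset U^*$. We claim that, modulo $\varpi$,
$$(\gamma^rf)(y^s)\equiv\begin{cases}0&\text{if }1\le s<p^r,\\ u_r\,f(y)^{p^r}&\text{if }s=p^r.\end{cases}\tag{11}$$

We have $\delta_n(y)\in\hbar^{n-1}U^{\otimes n}$. Taking $n=2$ shows that evaluation at $y$ reduces to a point derivation $\xi$ of the powerful algebra $A=U^*$. Taking $n=p$ shows that $\xi(\gamma J^*)=0$.

For $S\subset[s]$, let $y_S\in U^{\otimes s}$ have $y$ in the positions $S$ and $1$ elsewhere. The map $\theta$ of Lemma 8 is
$$\theta(z)=\sum_S\overline{z(y_S)}\prod_{i\in S}t_i.$$
This formula makes sense for all $z\in(U^{\otimes s})^*$. Lemma 8 gives $\theta(z^p/p)=\gamma_D(\theta z)$ for $z$ in the augmentation ideal of $A^{\otimes s}$.

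The same identity holds for $z=f\circ\mu_s$. Indeed, it involves only finitely many values of $z$ modulo $p\varpi$. Since $U/p\varpi U$ is free over $R/p\varpi R$, those values are matched by an element of the augmentation ideal of $A^{\otimes s}$.

Now $(f\circ\mu_s)^p=f^p\circ\mu_s$. Iteration gives $\theta((\gamma^rf)\circ\mu_s)=\gamma_D^r\,\theta(f\circ\mu_s)$. So (11) follows from (8).

*Step 3: conclusion.* Choose $y_i\in\hbar^{-1}J_F$ lifting a basis of $\mathfrak l$. Suppose that $\sum_{j\le r}\sum_ic_{ij}\bar y_i^{\,p^j}=0$ in $\bar U$. Applying $\gamma^rf$ and using (11) gives
$$\sum_ic_{ir}\,\overline{f(y_i)}^{\,p^r}=0.$$
By Step 1 the values $\overline{f(y_i)}$ can be prescribed freely. So all $c_{ir}$ vanish, and by descending induction all $c_{ij}$ vanish.

By (S1), the composite $\mathbf U(\mathfrak l)\twoheadrightarrow\bar V\to\bar U$ is injective. Hence $\bar V=\mathbf U(\mathfrak l)$, and $V=U$ by (E1). Together with (7), this completes the proofs of Theorems A and B. ∎

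## 7. Proof of Theorem C

Let $X$ be a Hopf $R$-subalgebra spanning one side of the pairing. Suppose that $Y=X^\bullet$ spans the other side. The map $\bar Y\to\bar X^*$ is injective by definition. By (E2), $Y^{\otimes n}=(X^{\otimes n})^\bullet$ for all $n$. This has three consequences.

- $Y$ is a Hopf $R$-subalgebra.
- $Y'=(X^\vee)^\bullet$, since $\langle x_1\cdots x_n,y\rangle=\langle x_1\otimes\dots\otimes x_n,\delta_ny\rangle$ for $x_i\in J_X$.
- If $X$ is powerful, then $Y$ is copowerful. The proof of Lemma 2 applies, because $\bar X$ maps onto the dual of every finite-dimensional subspace of $\bar Y$.

Taking $X=F$ gives $U'=(F^\vee)^\bullet$.

Now take $X=U'$. Then $Y=(U')^\bullet$ contains $F^\vee$ and is copowerful. Since $U$ is open,
$$Y'=((U')^\vee)^\bullet=U^\bullet=F.$$
So $Y$ is tempered. As $\operatorname{char}k>0$, Lemma 3 and Theorem A show that $Y$ is open. Thus $(U')^\bullet=(Y')^\vee=F^\vee$. Example 2 shows the failure in characteristic zero. ∎

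## 8. Counterexamples and sharpness

In this section $\hbar$ generates the maximal ideal.

**Example 1: the slope condition is needed.** Suppose $\operatorname{char}k\ne2$. Put
$$U=R[s,d]/(2d+\hbar d^2-s^2),\qquad c=1+\hbar d,$$
$$\Delta s=s\otimes c+c\otimes s,\qquad\Delta d=d\otimes1+1\otimes d+\hbar\,d\otimes d+s\otimes s.$$
The counit kills $s$ and $d$, and the antipode is $s\mapsto-s$, $d\mapsto d$. This free $R$-module is a Hopf order in the coordinate ring of the torus $c^2-\hbar s^2=1$. Its special fibre is $k[s]$ with $s$ primitive. So $U$ is a QrUEA.

Let $f$ be the point derivation with $f(s)=1$ and $f(d)=0$. Then $T_fs=c$ and $T_fc=\hbar s$, so
$$f^{\otimes(2m+1)}\,\delta_{2m+1}(s)=\hbar^m\qquad\text{for all }m\geq0.$$
No $\hbar^Ns$ can therefore belong to $U'$, and **$U$ is not open**.

In fact $U'=R$ when $\operatorname{char}k=0$. Over $K(\sqrt\hbar)$, write $a\in U'$ as $\sum a_ng^n$, where $g=c+\sqrt\hbar\,s$ is grouplike. Then $f^m(a)=\hbar^{m/2}\sum a_nn^m$ lies in $\hbar^mR$. So $\sum a_nn^m\to0$ as $m\to\infty$. Inverting a Vandermonde matrix gives $a_nn^m\to0$ for each $n$. Nonzero integers are units, so $a_n=0$ for $n\ne0$.

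Thus $U'$ specializes to the trivial group, although the Lie algebra of $\bar U$ has dimension one. This contradicts Theorem 2.2(b),(c), Proposition 4.5 and Corollary 4.6 of [G2].

**Example 2: the last condition in Case 0 is needed.** Let $R=k[[\hbar]]$ with $\operatorname{char}k=0$. Let $F=R[t,g^{\pm1}]$, with $t$ primitive and $g$ grouplike. Put
$$x=t/\hbar,\qquad z=(g-1-t)/\hbar^2,\qquad U=R[x,z,g^{-1}].$$
This is a Néron blow-up of $F^\vee$, in the sense of [WW, DHS]. We have $\Delta z=z\otimes1+1\otimes z+(x+\hbar z)^{\otimes2}$. So $\bar U=k[x,z]$ is generated by the primitives $x$ and $z-x^2/2$.

In (3), $N$ is spanned by the class of $g-1-t$. The space $\mathfrak n$ is spanned by a derivation $\xi$ with
$$\xi^n(t^ig^j)=\frac{d^n}{d\tau^n}\Big|_{\tau=0}\tau^ie^{j\tau}.\tag{12}$$
The series $\tau^ie^{j\tau}$ are linearly independent over $k$. So $\mathfrak n$ is separating, and $U'=F$. In particular $U$ is a tempered QrUEA. But $z\notin F^\vee$, by Proposition 7. So $U$ is not open.

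Formula (12) also defines a nondegenerate Hopf pairing of $F$ with $P=R[\xi]$, where $\xi$ is primitive. The same linear independence gives $F=P^\bullet$, and pairing with the $t^n$ gives $P=F^\bullet$. Here $F$ is closed, and $P$ is open with $P'=R[\hbar\xi]$. Yet $z\in(P')^\bullet\setminus F^\vee$. So Theorem C fails in characteristic zero, and so does [G2, Theorem 2.2(d)].

**Example 3: the extra conditions in Case II are needed.** Let $p$ be odd, $R=\mathbb Z_p$ and $\hbar=p$. The group algebra $F=R[g]/(g^p-1)$ is powerful. We have $\gamma(g-1)=-(g-1)$ in the one-dimensional space $Q(F)$, so $F$ is not closed.

Its dual is copowerful. For $f=g-1$ and a primitive $p$-th root of unity $\zeta$, the operator $T_f$ has the eigenvalue $\zeta-1$. This has valuation $v(p)/(p-1)<v(\hbar)$, so the dual is not open.

**Example 4: $H'$ need not be a Hopf algebra.** Let $H=R[g^{\pm1}]\oplus xK[g^{\pm1},x]$, with $g$ grouplike and $\Delta x=x\otimes1+g\otimes x$. The element $x$ is infinitely divisible by $\hbar$, so $x\in H'$. But $\delta_n(g)=(g-1)^{\otimes n}$ shows that $g\notin KH'$. Hence $\Delta x\notin H'\otimes H'$. So [G2, Theorem 2.2(a)] also needs a hypothesis, and Lemma 1 supplies one.

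## 9. General base domains and Corollary D

Let $R$ be any domain with $\hbar\neq0$ and $\hbar R$ maximal, and let $H$ be a flat Hopf algebra over $R$. Put
$$R_0=R_{(\hbar)}\Big/\bigcap_n\hbar^nR_{(\hbar)}.$$
This is a discrete valuation ring with uniformizer $\hbar$ and residue field $k$.

**Lemma 10.** *$H$ is closed, respectively open, if and only if $H\otimes R_0$ is.*

*Proof.* Elements outside $\hbar R$ act invertibly on $\hbar$-power torsion modules. So both constructions commute with localization at $\hbar R$, and $H'=H\cap(H_{(\hbar)})'$.

The module $(H^\vee)'/H$ is $\hbar$-power torsion, so localization detects its vanishing. If $H_{(\hbar)}$ is open, then each element of $H$ is multiplied into $H'$ by a power of $\hbar$. So $H/(H')^\vee$ is also $\hbar$-power torsion, and it vanishes. The converse is immediate.

We may now assume that $R$ is local. The ideal $\mathfrak p=\bigcap\hbar^nR$ satisfies $\mathfrak p=\hbar\mathfrak p$. Thus $\mathfrak pH$ is an ideal of $H[1/\hbar]$ contained in each of $H'$, $H^\vee$, $(H')^\vee$ and $(H^\vee)'$. Dividing by it changes no congruence modulo a power of $\hbar$. Both constructions therefore commute with this quotient. ∎

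Theorem A, applied to $H\otimes R_0$, thus classifies closed and open flat Hopf algebras over every base considered in [G2].

*Proof of Corollary D.* Example 1 is defined over $R$, and it refutes (G) whenever $\operatorname{char}k\ne2$.

Let $\operatorname{char}k=2$. Then $R_0$ is in Case I with $\lambda=\hbar$, so the conditions of Theorem A depend only on $\bar H=H/\hbar H$.

The algebra $H$ is closed exactly when $\bar H$ is commutative of height one. So every QFA is closed. Conversely, let $H$ be closed, and put $U=H^\vee$. The ring $\bar H$ is local, so its spectrum is connected. Also $\bigcap(J+\hbar R)^n\subset\bigcap\hbar^nU$. The latter module is $\hbar$-divisible and lies in $U'=H$, hence in $\bigcap\hbar^nH$. So $H$ is a QFA.

The special fibre of an open algebra is generated by primitives, so every open algebra is a QrUEA. Conversely, let $H$ be a QrUEA. Then $\bar H$ is cocommutative. For primitives $y_1,\dots,y_n\in\bar H$ with $n\ge1$, and $f\in\bar H^*$ with $f(1)=0$, we have
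$$f^2(y_1\cdots y_n)=\sum_{S\subset[n]}f\Big(\prod_{i\in S}y_i\Big)f\Big(\prod_{i\notin S}y_i\Big)=0,$$
because complementary subsets cancel. So $f^2=0$. By Lemma 2, $H\otimes R_0$ is copowerful, and hence $H$ is open. ∎
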